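\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[top=3cm,bottom=2cm]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}[1]{\mathscr{#1}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Sharp Convergence Exponent in the Optimal Stefan Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a bounded heat source in the multiphase Stefan problem from the temperature at the final time. Abdulla and Poggi discretized the associated optimal control problem by finite differences and proved convergence without a rate. We prove an error estimate for their scheme, uniform over all controls, on any bounded Lipschitz domain, in any dimension, and with no relation between the steps $h$ and $\tau$. For nondegenerate Lipschitz initial data and a measurement in $W_2^1$, the final temperature, the optimal value and the cost of the computed controls converge with order $(h+\tau)^\alpha$ for every $\alpha<1/2$. Nothing is assumed about the free boundaries at positive times. Examples show that the exponent $1/2$ cannot be exceeded. The proof rests on an almost Lipschitz estimate in time for the regularized enthalpy in $L_1$, and on a splitting of the discrete error between two norms.
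\end{abstract}

\section{Introduction}
\subsection{Introduction and Motivation}
Let $\Omega\subset\bb R^d$ be a bounded Lipschitz domain and $D=\Omega\times(0,T]$. After the Kirchhoff transformation, the multiphase Stefan problem reads
\begin{equation}\label{stefan}
e_t-\D v=f,\quad e\in b(v)\ \text{ in }D,\qquad v=0\ \text{ on }\partial\Omega\times(0,T],\qquad e(0)=b(\Phi).
\end{equation}
Here $v$ is the temperature, $e$ is the enthalpy, and the increasing function $b$ jumps at the transition temperatures $v^1<\dots<v^J$; see \cite{LSU}. In the inverse problem the source $f$ is unknown and a measurement $\Gamma$ of $v(T)$ is available.

Abdulla and Poggi \cite{AP} treated this as an optimal control problem. They proved that an optimal control exists, and that finite difference approximations converge with respect to functional and control. Abdulla and Cosgrove \cite{AC} extended this to general elliptic operators. Both proofs use compactness and give no rate. The same is true of the uniform-in-time convergence theorem of Droniou and Eymard \cite{DE} for the state equation.

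Rates for the temperature are classical in the space-time norm $L_2(D)$. Jerome and Rose \cite{JR} obtained the order $\ep^{1/2}$ when $b$ is regularized at scale $\ep$. For finite elements the order $h^{1/2}$ goes back to \cite{El,NV} and was recently extended to evolving surfaces \cite{HSV}. Without regularization, Rulla \cite{Ru} proved first order for time stepping, and Rulla and Walkington \cite{RW} proved nearly first order for a finite element scheme in the plane. The cost functional, however, involves the trace at $t=T$, and interpolation with the energy estimate halves all these exponents. The scheme of \cite{AP} regularizes $b$ at scale $\ep\sim\tau$, so this route leads to $\tau^{1/4}$. The scheme also replaces $\partial\Omega$ by a staircase, which is an error of order $h^{1/2}$ in the energy norm.

Our goal is to show that the correct exponent at the final time is nevertheless $1/2$. We know of no earlier rate for this control problem.

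The paper is organized as follows. The rest of this section states the problems and the results. Section~\ref{prelim} collects preliminary bounds, and Section~\ref{estimates} proves the regularity estimate in time. Section~\ref{interp} transfers functions to the lattice. Section~\ref{approx} estimates the error in the state, and Section~\ref{conv} the error in the control problem. Section~\ref{sharp} contains the lower bounds.

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$ and $m_d$ for Lebesgue measure. Functions in $H^1_0(\Omega)$ are extended by zero. We set
\[
\delta_y^2u=u(\cdot+y)-2u+u(\cdot-y),\qquad \delta_i^2=\delta^2_{he_i},\qquad \D_h=h^{-2}\sum_i\delta_i^2 .
\]
As in \cite{AP}, a subscript $\D$ refers to the discretization $(\tau,h)$, where $\tau=T/n$.

Let $\Omega_\D$ be the union of the cubes $x+[0,h]^d$, $x\in h\bb Z^d$, contained in $\overline\Omega$. Let $\m N$ be the set of lattice points interior to $\Omega_\D$. A \emph{grid function} is a function on $h\bb Z^d$ that vanishes off $\m N$. We put $\|\phi\|_{\ell_p(X)}^p=\sum_Xh^d|\phi|^p$, with $X=\m N$ by default, and $(\cdot,\cdot)$ is the inner product of $\ell_2$. For grid functions,
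\[
\|\phi\|_{+}^2=(-\D_h\phi,\phi),\qquad \|\phi\|_{-}^2=((-\D_h)^{-1}\phi,\phi)
\]
are the discrete Dirichlet norm and its dual. For $x\in\m N$, $Pu(x)$ is the mean of $u$ over $x+[0,h]^d$. The function $\tilde u$ equals the mean of $u$ on each cube of $\Omega_\D$ and is zero elsewhere.

\subsection{Multiphase Stefan Optimal Control Problem}
Let $\n F^R=\{f:\|f\|_{L_\infty(D)}\le R\}$, and let $v(\cdot\,;f)$ be the weak solution of \eqref{stefan}. The problem is to minimize
\[
\n J(f)=\|v(T;f)-\Gamma\|_2^2
\]
over $\n F^R$. The infimum is denoted by $\n J_*$.

\subsection{Discrete Optimal Control Problem}
Let $b_\ep=b*\omega_\ep$, where $\omega_\ep$ is the standard mollifier supported in $[-\ep,\ep]$. A discrete control $[f]\in\n F^R_\D$ assigns a number in $[-R,R]$ to each cube of $\Omega_\D$ and each $k=1,\dots,n$. Write $f^k(x)$ for the number assigned to $x+[0,h]^d$. The discrete state of \cite{AP} consists of the grid functions $V^k$ determined on $\m N$ by
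\begin{equation}\label{scheme}
\frac{e^k-e^{k-1}}\tau-\D_hV^k=f^k,\qquad e^k=b_{1/n}(V^k),\qquad V^0=P\Phi .
\end{equation}
Let $V_\D=V_\D([f])$ equal $V^n(x)$ on $x+[0,h]^d$. The discrete cost of \cite{AP} is
\[
\n I_\D([f])=\|V_\D-\tilde\Gamma\|_2^2,
\]
and $\n I_{\D*}$ is its infimum over $\n F_\D^R$. The map $\n Q_\D:\n F^R\to\n F_\D^R$ takes means over space-time cells, and $\n P_\D:\n F^R_\D\to\n F^R$ is the piecewise constant extension. Thus $\n Q_\D\n P_\D$ is the identity.

\subsection{Assumptions}
Throughout the paper:
\begin{enumerate}[(a)]
\item $b'=\beta+\sum_{j=1}^JL_j\delta_{v^j}$, where $L_j>0$, $\beta\ge\bar b>0$, and $\beta$ has locally bounded variation.
\item $\Phi\in H^1_0(\Omega)\cap L_\infty(\Omega)$ and $\Gamma\in L_2(\Omega)$.
\item Each set $\{\Phi=v^j\}$ has measure zero.
\end{enumerate}
This is the setting of \cite{AP}, with two points made precise. The initial temperature satisfies the boundary condition. The variation condition in (a) holds when the coefficients are $C^1$ up to the endpoints of each phase.

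Errors in the data enter through $\|\Gamma-\tilde\Gamma\|_2$ and
\[
\iota_\D=\|b(\Phi)-b_{1/n}(\tilde\Phi)\|_1 .
\]
We call $\Phi$ \emph{$K$-nondegenerate} if it is $K$-Lipschitz and $m_d\{|\Phi-v^j|\le s\}\le Ks$ for all $s>0$ and all $j$. This quantitative form of (c) is used only to bound $\iota_\D$.

Constants $c,C$ depend on $\Omega,T,R,b$ and on a bound for $\|\nabla\Phi\|_2+\|\Phi\|_\infty$. The steps $h,\tau$ are small in terms of the same quantities and are otherwise arbitrary.

\subsection{Main Results}
\begin{theorem}\label{T1}
For every $p\in(0,1)$ there is $C_p$ such that
\[
\sup_{f\in\n F^R}\|V_\D(\n Q_\D f)-v(T;f)\|_2\le\n E_\D:=C_p\big(h|\log h|^3+\tau^p+\iota_\D\big)^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\eta_\D=\n E_\D+\|\Gamma-\tilde\Gamma\|_2$. Then $\eta_\D\to0$ as $h,\tau\to0$, and
\[
\big|\n I_{\D*}^{1/2}-\n J_*^{1/2}\big|\le\eta_\D,\qquad |\n I_{\D*}-\n J_*|\le2\n J_*^{1/2}\eta_\D+\eta_\D^2 .
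\]
If $\n I_\D([f])\le\n I_{\D*}+\ep_\D$, then
\[
\n J(\n P_\D[f])^{1/2}\le\n J_*^{1/2}+2\eta_\D+\ep_\D^{1/2}.
\]
If $\Phi$ is $K$-nondegenerate, $\Gamma\in W_2^1(\Omega)$ and $\alpha<p/2$, then $\eta_\D\le C(h+\tau)^\alpha$, where $C$ also depends on $\alpha,p,K$ and $\|\Gamma\|_{W_2^1}$. Thus every order $\alpha<1/2$ is achieved.
\end{theorem}

\begin{theorem}\label{T3}
Let $\alpha>1/2$, and let $\Omega$ be the unit ball.
\begin{enumerate}[(i)]
\item For each $d\ge2$ there are $b,R,T$, a nondegenerate $\Phi$ and $\Gamma\in H^1_0\cap L_\infty$ such that $\n J_*=0$ and, for all small $h,\tau$,
\[
\n I_{\D*}^{1/2}\ge c\tau^\alpha-Ch .
\]
\item For $d=2$ there are $b,R,T,K$, $\Gamma\in H^1_0\cap L_\infty$ and $K$-nondegenerate data $\Phi,\Phi^h$ with the following properties. The data $\Phi$ and $\Phi^h$ give the same discrete problem with space step $h$, for every $\tau$. Yet
\[
\n J_*(\Phi)=0,\qquad\limsup_{h\to0}h^{-\alpha}\n J_*(\Phi^h)^{1/2}=\infty .
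\]
\end{enumerate}
\end{theorem}

Hence the exponent $1/2$ in Theorems~\ref{T1} and~\ref{T2} cannot be raised in any dimension $d\ge2$. In the plane it cannot be raised in $h$ or in $\tau$ separately. Remark~\ref{unsq} gives the corresponding statement for $|\n I_{\D*}-\n J_*|$. We do not decide whether the endpoint $\alpha=1/2$ holds.

\section{Preliminary Results}\label{prelim}
Put $b_0=b$ and $\theta_\ep=b_\ep^{-1}$. The functions $\theta_\ep$ are nondecreasing and $\bar b^{-1}$-Lipschitz, and $|\theta_\ep-\theta_0|\le\ep$. For $0\le\ep\le1/2$, let $(e_\ep,v_\ep)$ solve \eqref{stefan} with the relation $v_\ep=\theta_\ep(e_\ep)$ and with the \emph{same} initial enthalpy $b(\Phi)$.

We use the standard theory of these equations \cite{Br,LSU,Va}. The solution is unique, belongs to $C([0,T];L_1)$, and obeys the comparison principle. Two solutions satisfy
\[
\|e(t)-e'(t)\|_1\le\|e(s)-e'(s)\|_1+\int_s^t\|f-f'\|_1 .
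\]
Uniformly in $\ep$ and $f\in\n F^R$,
\begin{equation}\label{basic}
|e_\ep|+|v_\ep|\le C,\qquad \int_0^T\big(\|\nabla v_\ep\|_2^2+t\|\partial_tv_\ep\|_2^2\big)dt+\sup_t t\|\nabla v_\ep(t)\|_2^2\le C .
\end{equation}
For $\ep>0$ it follows that $\partial_te_\ep$ and $\D v_\ep$ are square integrable away from $t=0$.

Let $\rho\in H^1_0(\Omega)\cap C(\overline\Omega)$ solve $-\D\rho=1$. Let $\rho_h$ be the grid function with $-\D_h\rho_h=1$ on $\m N$. Define
\[
\Sigma=\{x\in h\bb Z^d:\dist(x,\partial\Omega)\le4\sqrt d\,h\}.
\]
Then $\sum_\Sigma h^d\le Ch$. By the exterior cone condition, each point of $\Sigma$ is within $Ch$ of a lattice point outside $\m N$. Summing along lattice paths gives, for grid functions,
\begin{equation}\label{layer}
\|\phi\|_{\ell_2(\Sigma)}\le Ch\|\phi\|_+ .
\end{equation}
Similarly, by Hardy's inequality, the $L_2$ norm of $u\in H^1_0$ on $\{\dist(x,\partial\Omega)<s\}$ is at most $Cs\|\nabla u\|_2$. In particular $\|Pu\|_+\le C\|\nabla u\|_2$ and $\|u-\tilde u\|_2\le Ch\|\nabla u\|_2$.

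The next lemma uses a domain variation, in the manner of \cite{SS}.

\begin{lemma}\label{strip}
For all $s>0$, $\ \int_{\{\dist(x,\partial\Omega)<s\}}\rho^2\,dx\le Cs^3$.
\end{lemma}
\begin{proof}
We may assume that $s$ is small. Patch the directions of the exterior cones by a partition of unity. This gives a smooth field $X$ such that $x+sX(x)\notin\Omega$ whenever $\dist(x,\bb R^d\setminus\Omega)<cs$. The function $\rho_s(x)=\rho(x+sX(x))$ vanishes at these points.

The energy $\int(\frac12|\nabla u|^2-u)$ is minimized by $\rho$. By a change of variables, its value at $\rho_s$ exceeds the minimum by at most $Cs$. Hence $\|\nabla(\rho-\rho_s)\|_2^2\le Cs$. Apply Hardy's inequality to $\rho-\rho_s$, which equals $\rho$ in the strip of width $cs$.
\end{proof}

\begin{lemma}\label{apriori}
Let $\ep>0$, $A>R$ and $\tau(A-R)\le c$. Put $D^k=(e^k-e^{k-1})(V^k-V^{k-1})\ge0$. Then $|e^k|+|V^k|\le C$, and
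\begin{gather}
\|V^n\|_+\le C,\qquad\sum_k\|D^k\|_{\ell_1}\le C\tau,\label{en}\\
\int_0^T|v_\ep|\,dt\le C\rho,\qquad\sum_{k\ge1}\tau|V^k|\le C\rho_h,\label{tor}\\
\|(|v_\ep(T)|-A\rho)_+\|_1+\|(|V^n|-A\rho_h)_+\|_{\ell_1}\le C\exp(-c(A-R)).\label{decay}
\end{gather}
\end{lemma}
\begin{proof}
The uniform bound follows by evaluating \eqref{scheme} at an extremum of $V^k$. Multiplying \eqref{scheme} by $V^k-V^{k-1}$ and using $D^k\ge\bar b(V^k-V^{k-1})^2$ gives
\[
\tau^{-1}\|D^k\|_{\ell_1}+\|V^k\|_+^2-\|V^{k-1}\|_+^2\le C\tau,
\]
which proves \eqref{en}.

Kato's inequality gives $\partial_t|e_\ep-b_\ep(0)|-\D|v_\ep|\le R$. Thus $-\D\int_0^T|v_\ep|\,dt\le C$, and the first part of \eqref{tor} follows by comparison. The discrete part is proved in the same way.

Let $y(t)=\|(e_\ep-b_\ep(A\rho))_+\|_1$. Since $\partial_te_\ep=\D(v_\ep-A\rho)-A+f$ and $e_\ep-b_\ep(A\rho)\le C$,
\[
y'\le-(A-R)\,m_d\{v_\ep>A\rho\}\le-c(A-R)y .
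\]
Summing \eqref{scheme} over $\{V^k>A\rho_h\}$ gives likewise $(1+c\tau(A-R))y^k\le y^{k-1}$ for the discrete analogue $y^k$. Negative parts are symmetric. This proves \eqref{decay}.
\end{proof}

The following stability lemma lets different parts of a residual be measured in different norms.

\begin{lemma}\label{stab}
Let $E(t),Z(t),F_1(t),F_2(t)$ be bounded measurable grid functions, with $E$ Lipschitz in $t$. Suppose that
\[
E_t-\D_hZ=F_1+F_2\ \text{ on }\m N,\qquad E(0)=G_1+G_2 .
\]
Let $\pi\ge0$ be a grid function with $\D_h\pi\le0$ on $\m N$. Then every grid function $z$ with $|z|\le\pi$ satisfies
\begin{align*}
|(E(T),z)|\le{}&C\|z\|_+\Big[\|G_1\|_-+\int_0^T\|F_1\|_-\,dt+\Big(\int_0^T\|(EZ)_-\|_{\ell_1}dt\Big)^{1/2}\Big]\\
&+\Big(|G_2|+\int_0^T|F_2|\,dt,\ \pi\Big),
\end{align*}
where $(EZ)_-=\max(-EZ,0)$ and $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Fix $\lambda\in(0,1)$. Put $a=(|Z|+\lambda)/(|E|+\lambda)$ and $q=Z-aE$. If $EZ\ge0$, then $q^2/a\le\lambda\max(|E|,|Z|)$. Otherwise $q^2/a\le4(|E|+\lambda)(|Z|+\lambda)$. In both cases
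\[
q^2/a\le4(EZ)_-+O(\lambda).
\]
Let $E_2$ solve the linear system $E_2'=\D_h(aE_2)+F_2$ with $E_2(0)=G_2$. Then
\[
\tfrac d{dt}(|E_2|,\pi)\le(a|E_2|,\D_h\pi)+(|F_2|,\pi)\le(|F_2|,\pi).
\]
The remainder $E_1=E-E_2$ solves $E_1'=\D_h(aE_1+q)+F_1$. Therefore
\[
\tfrac12\tfrac d{dt}\|E_1\|_-^2\le-(aE_1+q,E_1)+\|F_1\|_-\|E_1\|_-\le\tfrac14\|q^2/a\|_{\ell_1}+\|F_1\|_-\|E_1\|_- .
\]
Integrate both inequalities, pair $E_1(T)+E_2(T)$ with $z$, and let $\lambda\to0$.
\end{proof}

\section{Estimates}\label{estimates}
The energy estimate makes $v_\ep$ H\"older continuous in time with exponent $1/2$. In $L_1$ the exponent can be taken arbitrarily close to $1$, although $f$ is only bounded.

The first step of the proof is a Duhamel formula for the kinetic formulation. This idea comes from the work of Gess, Sauer and Tadmor \cite{GST} on the porous medium equation. We combine it with the $L_1$ contraction in an iteration.

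\begin{theorem}\label{time}
Let $0<\ep\le1/2$, let $\delta>0$ be small, and put $\Theta(t,\delta)=\|e_\ep(t+\delta)-e_\ep(t)\|_1$. Then
\begin{equation}\label{avg}
\int_0^{T-\delta}\Theta(t,\delta)\,dt\le C|\log\ep|\,\delta|\log\delta| .
\end{equation}
Moreover, for every integer $m\ge0$ and every $t_0\in(0,T)$,
\begin{equation}\label{ptw}
\Theta(t,\delta)\le C_{m,t_0}\big(|\log\ep|\log^2\delta\big)^m\delta^{m/(m+1)},\qquad t_0\le t\le T-\delta .
\end{equation}
\end{theorem}
\begin{proof}
Write $e=e_\ep$, $v=v_\ep$, $B=b_\ep'$ and $\Lambda=|\log\ep|$. Since $\omega_\ep$ is unimodal, on the bounded range of $v$ we have
\[
\int\frac{|B'|}B\,d\xi\le\frac{\int|(\beta*\omega_\ep)'|}{\bar b}+\sum_j\int\frac{L_j|\omega_\ep'|}{\bar b+L_j\omega_\ep}\le C\Lambda .
\]
Define
\[
\mu(s)=1+\int_\Omega\frac{|B'|}B(v)\,|\nabla v|^2\,dx .
\]
Test the equation with $g(v)$, where $g(\xi)=\int_0^\xi|B'|/B$. The term $g(v)e_t$ is the time derivative of a $C\Lambda$-Lipschitz function of $e$. Hence
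\begin{equation}\label{mu}
\int_s^{s+\sigma}\mu\le C\Lambda\big(\sigma+\Theta(s,\sigma)\big),\qquad\text{in particular}\quad\int_0^T\mu\le C\Lambda .
\end{equation}

Let $S(t)$ be the Dirichlet heat semigroup, and let $Q(t)=t\D S(t)$. We claim that for $\phi\in C_c^\infty(\Omega)$,
\begin{align}
\int_\Omega(e(t)-b_\ep(0))\phi={}&\int_\Omega\int_0^{v(x,0)}B(\xi)\Big[S\Big(\frac t{B(\xi)}\Big)\phi\Big](x)\,d\xi\,dx\nonumber\\
&+\int_0^t\!\!\int_\Omega\Big[fS\Big(\frac{t-s}{B(\xi)}\Big)\phi+\frac{B'}B(\xi)|\nabla v|^2Q\Big(\frac{t-s}{B(\xi)}\Big)\phi\Big]_{\xi=v(x,s)}dx\,ds.\label{duh}
\end{align}
First let $\phi$ be a Dirichlet eigenfunction with eigenvalue $\lambda$. Put $\psi(s,\xi)=\exp(-\lambda(t-s)/B(\xi))$ and $\Psi(s,\xi)=\int_0^\xi\psi$. Then
\begin{align*}
\frac d{ds}\int_\Omega\phi\int_0^vB\psi\,d\xi&=\int_\Omega\phi\,\psi(s,v)(f+\D v)+\lambda\int_\Omega\phi\,\Psi(s,v)\\
&=\int_\Omega\phi\,\big(f\psi(s,v)-\psi_\xi(s,v)|\nabla v|^2\big).
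\end{align*}
The second equality holds because $\Psi(s,v)\in H^1_0$, so that $\int\nabla\phi\cdot\nabla\Psi(s,v)=\lambda\int\phi\,\Psi(s,v)$. Integration in $s$ gives \eqref{duh} for eigenfunctions. Their sup norms grow polynomially in $\lambda$, while the coefficients of $\phi\in C_c^\infty(\Omega)$ decay faster than any power. So \eqref{duh} holds as claimed.

The Gaussian bounds for the Dirichlet heat kernel and its time derivatives imply that $t^j\D^jS(t)$ is bounded on $L_\infty$, uniformly in $t$, for each $j$ \cite{Ou}. Consequently, for all $a>0$, in the operator norm of $L_\infty$,
\[
\|S(a(t+\delta))-S(at)\|+\|Q(a(t+\delta))-Q(at)\|\le\frac{C\delta}{t+\delta}.
\]
Subtract \eqref{duh} at the times $t+\delta$ and $t$, and take the supremum over $|\phi|\le1$. This gives
\begin{equation}\label{conv1}
\Theta(t,\delta)\le\frac{C\delta}{t+\delta}+C\int_0^T\frac{\delta\,\mu(s)}{|t-s|+\delta}\,ds .
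\end{equation}
Integration in $t$ proves \eqref{avg}.

We prove \eqref{ptw} by induction; the case $m=0$ is trivial. Assume it for $m$, with $t_0/2$ in place of $t_0$. Put $\sigma=\delta^{(m+1)/(m+2)}$. We may suppose that $\sigma\le t_0/4$. The $L_1$ contraction, applied to $e$ and $e(\cdot+\delta)$, gives
\[
\Theta(t,\delta)\le C\sigma+\frac1\sigma\int_{t-\sigma}^t\Theta(t',\delta)\,dt' .
\]
Insert \eqref{conv1}. Its first term and the part $s\le t_0/2$ of its integral contribute at most $C\Lambda\delta$. For the rest, note that
\[
\frac1\sigma\int_{t-\sigma}^t\frac{\delta\,dt'}{|t'-s|+\delta}\le\frac{C\delta|\log\delta|}{|t-s|+\sigma}.
\]
Cover $[t_0/2,T]$ by subintervals of length $\sigma$ with bounded overlap. By \eqref{mu} and the induction hypothesis, the integral of $\mu$ over each is at most $C\Lambda(\Lambda\log^2\delta)^m\sigma^{m/(m+1)}$. Summing the resulting harmonic series, we obtain
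\[
\Theta(t,\delta)\le C\Lambda\sigma+C(\Lambda\log^2\delta)^{m+1}\delta\sigma^{-1/(m+1)} .
\]
Since $\delta\sigma^{-1/(m+1)}=\sigma$, this is \eqref{ptw} for $m+1$.
\end{proof}

\begin{corollary}\label{second}
If $h^2\le\ep\le1/2$ and $|y|\le4\sqrt d\,h$, then
\[
\int_0^T\|\delta_y^2v_\ep\|_{L_1(\bb R^d)}\,dt\le Ch^2|\log h|^3 .
\]
\end{corollary}
\begin{proof}
Let $u\in H^1_0$ and $g=-\D u\in L_2(\Omega)$. If $g\ge0$, the zero extension of $u$ satisfies $-\D u\le g$ in $\bb R^d$, and $\D u$ has total mass zero. Splitting a general $g$ into its positive and negative parts, we see that $\D u$ is a measure on $\bb R^d$ of total variation at most $2\|g\|_1$. The second difference $\delta_y^2$ of the Newtonian kernel has $L_1$ norm at most $Ch^2|\log h|$ on bounded sets. Hence
\begin{equation}\label{newton}
\|\delta_y^2u\|_{L_1(\bb R^d)}\le Ch^2|\log h|\,\|\D u\|_1 .
\end{equation}
Apply this to $u(t)=h^{-2}\int_t^{t+h^2}v_\ep$. By the equation and \eqref{avg},
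\[
\int_0^{T-h^2}\|\D u\|_1\,dt\le C\log^2h,\qquad\int_0^{T-h^2}\|u-v_\ep\|_1\,dt\le Ch^2\log^2h .
\]
The interval $[T-h^2,T]$ contributes at most $Ch^2$.
\end{proof}

\section{Theorem on Projections onto the Lattice}\label{interp}
Averaging with splines is a classical tool for difference schemes with rough solutions \cite{JS}. We add a nonlocal correction, so that the averaging intertwines $\D$ and $\D_h$ exactly.

On $\bb R$, let $B_2(s)=(1-|s|)_+$, $B_4=B_2*B_2$ and $N(s)=(1-|s|)_+^3/6$. With $\delta^2$ the second difference of step one, the Fourier transform shows that $B_4''=\delta^2B_2$ and $B_2=B_4-\delta^2N$. Put
\[
M(x)=h^{-d}\prod_jB_4(x_j/h),\qquad N_i(x)=h^{-d}N(x_i/h)\prod_{j\ne i}B_4(x_j/h).
\]
Then $M\ge0$ is supported in $[-2h,2h]^d$, $\int M=1$, $\sum_{x\in h\bb Z^d}h^dM(x-y)=1$, and
\begin{equation}\label{spline}
\D M=\D_hM-h^{-2}\sum_i\delta_i^2\delta_i^2N_i .
\end{equation}
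Let $G_i$ be the lattice convolution with symbol $\sin^2(\xi_i/2)/\sum_j\sin^2(\xi_j/2)$, so that $h^2\D_hG_i=\delta_i^2$. Derivatives of order $r$ of the symbol are $O(|\xi|^{-r})$ on $[-\pi,\pi]^d$. A dyadic decomposition therefore shows that the kernels of $G_i$ and $G_i\delta_i^2$ at $j\in\bb Z^d$ are $O((1+|j|)^{-d})$ and $O((1+|j|)^{-d-2})$, respectively. Define
\[
\m Ku=M*u-\sum_iG_i\delta_i^2(N_i*u)\ \text{ on }h\bb Z^d,\qquad \hat u=1_{\m N}\,\m Ku,\qquad\kappa(y)=\frac{h^2}{(h+|y|)^{d+2}} .
\]
Finally, fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, $\zeta=1$ where $\dist(x,\partial\Omega)\ge h$, and $|\nabla^j\zeta|\le Ch^{-j}$ for $j\le2$.

\begin{theorem}\label{proj}
Let $u\in H^1_0\cap L_\infty$ with $\D u\in L_2(\Omega)$, and let $g\in L_2(\Omega)$. Then:
\begin{enumerate}[(a)]
\item $|\hat u|\le C\kappa*|u|$, and $\|\hat u-M*u\|_{\ell_1}\le C|\log h|\sum_i\|\delta_i^2u\|_{L_1(\bb R^d)}$.
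\item On $\m N$, the residual $\m Ru=\D_h\hat u-M*(\zeta\D u)$ satisfies $|\m Ru|\le Ch^{-2}1_\Sigma\,\kappa*|u|$.
\item $\|M*(\zeta g)-Pg\|_-\le Ch\|g\|_2$.
\item $\|\kappa*\rho\|_{\ell_2(\Sigma)}+\|\rho_h\|_{\ell_2(\Sigma)}\le Ch^{3/2}$, and $\|M*\rho-\rho_h\|_{\ell_1}\le Ch$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The kernel bound for $G_i\delta_i^2$ gives $|\m Ku|\le C\kappa*|u|$. The bound for $G_i$, summed over $|j|\le C/h$, gives the second estimate.

(b) By \eqref{spline}, $\D_h\m Ku=(\D M)*u$. Also
\[
M*(\zeta\D u)(x)=\int u(y)\,\D_y\big(\zeta(y)M(x-y)\big)\,dy .
\]
At a point of $\m N\setminus\Sigma$, neither $\zeta$ nor the factor $1_{\m N}$ has any effect, so $\m Ru=0$. On $\Sigma$, both terms of $\m Ru$ are at most $Ch^{-2}\kappa*|u|$ in absolute value.

(c) Pair with a grid function $\phi$, and let $\bar\phi$ be its piecewise constant extension. The result is $\int g(\zeta\phi^M-\bar\phi)$, where $\phi^M=\sum_xh^d\phi(x)M(x-\cdot)$. The partition of unity gives $\|\phi^M-\bar\phi\|_2\le Ch\|\phi\|_+$, and \eqref{layer} gives $\|(1-\zeta)\bar\phi\|_2\le Ch\|\phi\|_+$.

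(d) The values of $\kappa*\rho$ at points within $Ch$ of each other are comparable. By Minkowski's inequality and Lemma~\ref{strip},
\[
\|\kappa*\rho\|_{\ell_2(\Sigma)}\le C\int\kappa(y)(h+|y|)^{3/2}dy\le Ch^{3/2}.
\]
By (b), the function $r=-\D_h(\hat\rho-\rho_h)=M*\zeta-1-\m R\rho$ on $\m N$ is supported in $\Sigma$, and $\|r\|_{\ell_2}\le Ch^{-1/2}$. Using \eqref{layer} twice,
\[
\|\hat\rho-\rho_h\|_{\ell_2(\Sigma)}\le Ch\|\hat\rho-\rho_h\|_+=Ch\|r\|_-\le Ch^2\|r\|_{\ell_2}\le Ch^{3/2}.
\]
Together with (a), this bounds $\|\rho_h\|_{\ell_2(\Sigma)}$. The maximum principle now gives $\|\hat\rho-\rho_h\|_{\ell_1}\le(|r|,\rho_h)\le Ch$. Finally, $\|\hat\rho-M*\rho\|_{\ell_1}\le Ch^2\log^2h$ by (a) and \eqref{newton}.
\end{proof}

\section{Approximation Theorem}\label{approx}
We first estimate the effect of regularizing $b$, and then the effect of discretizing.

\begin{theorem}\label{reg}
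For $p\in(0,1)$ and small $\ep$, $\ \|v_\ep(T)-v_0(T)\|_2^2\le C_p\ep^p$.
\end{theorem}
\begin{proof}
Let $0\le\ep'\le\ep$ and $W=\int_0^t(v_\ep-v_{\ep'})$. Then $W(t)\in H^1_0$, and $\D W=e_\ep-e_{\ep'}$ is bounded. Hence $|W|\le C\rho$, and $W\in C(\overline D)\cap W^{2,1}_{d+1,\rm loc}$. Moreover
\[
W_t=a\D W+q,\qquad 0\le a\le1/\bar b,\qquad|q|\le2\ep,
\]
where $a$ is a difference quotient of $\theta_\ep$. For $\lambda>0$ we get $|W_t-(a+\lambda)\D W|\le2\ep+C\lambda$. The maximum principle for strong solutions of uniformly parabolic equations with bounded measurable coefficients \cite[Ch.~VII]{Li} gives, as $\lambda\to0$,
\begin{equation}\label{W}
|W|\le2T\ep .
\end{equation}
Taking $\ep'=0$, averaging over $[T-\delta,T]$ and using \eqref{basic}, we find $\|v_\ep(T)-v_0(T)\|_2\le C(\delta^{1/2}+\ep/\delta)$. So $v_\ep(T)\to v_0(T)$ in $L_2$.

Now let $z_\ep$ be the mean of $v_\ep$ over $[T-\ep^2,T]$. By \eqref{basic}, and by \eqref{ptw} with $m$ large,
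\[
\|z_\ep-v_\ep(T)\|_2\le C\ep,\qquad\|\D z_\ep\|_1\le C+\ep^{-2}\Theta(T-\ep^2,\ep^2)\le C_p\ep^{p-1}.
\]
Take $\ep'=\ep/2$. At $t=T$, strong monotonicity and \eqref{W} give
\begin{align*}
\bar b\|v_\ep-v_{\ep'}\|_2^2&\le\int_\Omega\D W\,(v_\ep-v_{\ep'})+C\ep\\
&\le\int_\Omega W\,\D(z_\ep-z_{\ep'})+C\ep\le C_p\ep^p .
\end{align*}
Take square roots and sum over $\ep,\ep/2,\ep/4,\dots$.
\end{proof}

\begin{theorem}\label{disc}
Let $\ep=\max(1/n,h^2)$ and $f\in\n F^R$. Then
\[
\|V_\D(\n Q_\D f)-v_\ep(T)\|_2^2\le C\big(h|\log h|^3+\tau|\log\tau|+\iota_\D\big).
\]
\end{theorem}
\begin{proof}
Write $e=e_\ep$ and $v=v_\ep$, with $e=b_\ep(0)$ outside $\Omega$.

\emph{Step 1: the error equation.} On $(t_{k-1},t_k]$, where $t_k=k\tau$, let $e^*$ be the linear interpolant of $e^{k-1}$ and $e^k$. Put
\[
Y(t)=\int_{t_{k-1}}^t(Pf-f^k),\qquad E=M*(\zeta e)-e^*-Y,\qquad Z=\hat v-V^k\quad\text{on }\m N .
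\]
Then $|Y|\le2R\tau$ and $Y(t_k)=0$. Also $|E|+|Z|\le C$, and
\[
E_t-\D_hZ=F_1+F_2,\qquad F_1=M*(\zeta f)-Pf,\qquad F_2=-\m Rv .
\]
Split $E(0)=G_1+G_2$, with $G_1=M*(\zeta b(\Phi))-Pb(\Phi)$ and $G_2=Pb(\Phi)-b_{1/n}(P\Phi)$. Theorem~\ref{proj}(b)--(d) and \eqref{tor} give
\begin{equation}\label{res}
\|G_1\|_-+\int_0^T\|F_1\|_-\le Ch,\qquad\|G_2\|_{\ell_1}\le\iota_\D,\qquad\int_0^T(|F_2|,\rho_h)\le Ch .
\end{equation}

\emph{Step 2: the sign of $EZ$.} We show that
\begin{equation}\label{sign}
\int_0^T\|(EZ)_-\|_{\ell_1}\,dt\le C(h^2\log^4h+\tau^2).
\end{equation}
On $\Sigma$ we have $\int_0^T|EZ|\,dt\le C(\kappa*\rho+\rho_h)$ by \eqref{tor}. By Theorem~\ref{proj}(d), this has $\ell_1(\Sigma)$ norm at most $Ch^2$.

Fix $x\in\m N\setminus\Sigma$, where $M*(\zeta e)=M*e$. For a nondecreasing function $g$,
\[
(g(s)-g(V^{k-1}))(s-V^k)\ge-(g(V^k)-g(V^{k-1}))(V^k-V^{k-1}),
\]
because the left side can be negative only for $s$ between $V^{k-1}$ and $V^k$. Apply this to $g(s)=b_{1/n}(s)-\bar bs$, and use Young's inequality for the linear part. We obtain, for every $s\in\bb R$,
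\[
(b_{1/n}(s)-e^*-Y)(s-V^k)\ge\tfrac{\bar b}2(s-V^k)^2-D^k-Y(s-V^k)\ge-D^k-C\tau^2 .
\]
Take $s=\theta_{1/n}(e(y,t))$. By the choice of $\ep$, $|s-v(y,t)|\le2h^2$. Integrating against $M(x-y)\,dy$ gives
\begin{equation}\label{EZ}
EZ\ge-D^k-C(\tau^2+h^2)-\cov-C|\hat v-M*v|,
\end{equation}
where
\begin{align*}
\cov&=M*(ev)-(M*e)(M*v)\\
&=\tfrac12\iint M(x-y)M(x-y')(e(y)-e(y'))(v(y)-v(y'))\,dy\,dy' .
\end{align*}
The last integrand is nonnegative. Therefore
\begin{equation}\label{cov}
\|\cov\|_{\ell_1}\le C\sup_{|y|\le4\sqrt dh}\int_{\bb R^d}(e(\cdot+y)-e)(v(\cdot+y)-v)=C\sup_{|y|\le4\sqrt dh}\Big(-\int_{\bb R^d}e\,\delta_y^2v\Big).
\end{equation}
The same inequality holds with the mean over $|y|\le4\sqrt dh$ in place of the supremum, since $\sum_xh^dM(x-y)M(x-y')\le Ch^{-d}$. We use it in this form, so that we can integrate in $t$. Now \eqref{sign} follows from \eqref{EZ}, \eqref{en}, Theorem~\ref{proj}(a) and Corollary~\ref{second}.

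\emph{Step 3: the final time.} Let $z=1_{\m N}M*v(T)-V^n$. By \eqref{basic}, \eqref{en} and Hardy's inequality, $\|z\|_+\le C$. Off $\Sigma$, strong monotonicity and Jensen's inequality give
\[
E(T)z\ge\bar bz^2-\cov(T)-Ch^2 .
\]
By \eqref{cov}, $\|\cov(T)\|_{\ell_1}\le Ch\|\nabla v(T)\|_1\le Ch$. The layer $\Sigma$ has discrete measure at most $Ch$. Hence
\begin{equation}\label{fin}
\bar b\|z\|_{\ell_2}^2\le(E(T),z)+Ch .
\end{equation}
Choose $A=R+C|\log(h+\tau)|$ so that the right side of \eqref{decay} is at most $C(h+\tau)$. For small $h$ and $\tau$ this is compatible with $\tau(A-R)\le c$. Let $M_0$ bound $|v|$ and $|V^n|$, and put
\[
\pi=2\min(A\rho_h,M_0),\qquad z_1=\max(-\pi,\min(z,\pi)).
\]
Then $\D_h\pi\le0$ on $\m N$, and $\|z_1\|_+\le\|z\|_++\|\pi\|_+\le CA$. By \eqref{decay} and Theorem~\ref{proj}(d),
\begin{align*}
\|z-z_1\|_{\ell_1}&\le\|(|v(T)|-A\rho)_+\|_1+A\|M*\rho-\rho_h\|_{\ell_1}+\|(|V^n|-A\rho_h)_+\|_{\ell_1}\\
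&\le C(Ah+\tau).
\end{align*}
Lemma~\ref{stab}, with \eqref{res} and \eqref{sign}, gives
\[
|(E(T),z_1)|\le CA(h\log^2h+\tau)+C\iota_\D .
\]
Since $E(T)$ is bounded and $A\le C\min(|\log h|,|\log\tau|)$, inequality \eqref{fin} yields the asserted bound for $\|z\|_{\ell_2}^2$. Finally, the piecewise constant extension of $1_{\m N}M*v(T)$ is within $Ch\|\nabla v(T)\|_2$ of $v(T)$ in $L_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
It suffices to treat $p\ge1/2$. Combine Theorems~\ref{reg} and~\ref{disc}, noting that $\ep^p\le C\tau^p+h$.
\end{proof}

\section{Convergence of the Discrete Optimal Control Problem}\label{conv}
\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorem~\ref{T1} and the triangle inequality,
\[
\big|\n I_\D(\n Q_\D f)^{1/2}-\n J(f)^{1/2}\big|\le\eta_\D\qquad\text{for all }f\in\n F^R .
\]
The map $\n Q_\D$ is onto, so taking infima gives the estimates for the optimal values. Taking $f=\n P_\D[f]$ gives the estimate for the computed controls.

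The functions $\tilde\Phi$ are uniformly bounded and converge to $\Phi$ in measure. By assumption (c), $\iota_\D\to0$. Also $\tilde\Gamma\to\Gamma$ in $L_2$, so $\eta_\D\to0$.

If $\Phi$ is $K$-nondegenerate, then $|\Phi-\tilde\Phi|\le Ch$. Thus $|b(\Phi)-b_{1/n}(\tilde\Phi)|\le C(h+\tau)$ outside the sets $\{|\Phi-v^j|\le C(h+\tau)\}$, and $\iota_\D\le C(h+\tau)$. If $\Gamma\in W_2^1(\Omega)$, Poincar\'e's inequality on the cubes and the trace inequality on $\Omega\setminus\Omega_\D$ give $\|\Gamma-\tilde\Gamma\|_2^2\le Ch\|\Gamma\|_{W_2^1}^2$.
\end{proof}

\section{Sharpness of the Exponent}\label{sharp}
Both examples use the cusp that the temperature develops when a thin cylinder or a disc of ice disappears. This phenomenon, and the use of self-similar barriers to detect it, are known for the one-phase problem \cite{HV,FRS}. We may assume that $1/2<\alpha<3/4$.

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
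Choose $\gamma\in(0,1)$ with $(1+\gamma)/(2-\gamma)\le\alpha$. Tricomi's function $U(y)=U(-\gamma/2,1,y)$ solves
\[
yU''+(1-y)U'+\tfrac\gamma2U=0 .
\]
It satisfies $U\sim y^{\gamma/2}$ and $U'=O(y^{\gamma/2-1})$ at infinity, and $U\to-\infty$ at $0$ \cite[Ch.~13]{DLMF}. Let $y_0$ be its largest zero. Take $T=1$ and write $x=(x',x'')\in\bb R^2\times\bb R^{d-2}$. Define
\[
\psi=(4(1-t))^{\gamma/2}\,U\Big(\frac{|x'|^2}{4(1-t)}\Big)\quad\text{if }|x'|^2>4y_0(1-t),\qquad\psi=0\quad\text{otherwise}.
\]
Then $\psi(x,1)=|x'|^\gamma$, and direct computation gives
\[
\psi_t-\D\psi=-c_0|x'|^\gamma\,\partial_t1_{\{\psi>0\}},\qquad c_0=y_0^{-\gamma/2}U'(y_0)>0 .
\]
Let $\chi=\chi_1(x')\chi_2(x'')\chi_3(t)\ge0$ be a smooth cutoff that vanishes near $\partial\Omega$ and for $t\le2/3$. We require $\chi_1=\chi_2=1$ near $0$ and $\chi_3=1$ near $1$. Put
\[
\lambda(x)=c_0|x'|^\gamma\chi\big(x,1-|x'|^2/(4y_0)\big).
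\]
Let $b(v)=v$ for $v>0$ and $b(v)=v-L$ for $v<0$, where $L>\max\lambda$. With $\Phi=1-|x|^2$, set
\[
(v,e)=\begin{cases}
\big((1-3t)\Phi,\ (1-3t)\Phi\big),&0\le t\le1/3,\\
\big(0,\ -(3t-1)\lambda\big),&1/3\le t\le2/3,\\
\big(\chi\psi,\ \chi\psi-\lambda1_{\{\psi=0\}}\big),&2/3\le t\le1 .
\end{cases}
\]
Then $e\in b(v)$, and $e$ is continuous in $t$ with values in $L_1$. On the last interval the singular terms of $f=e_t-\D v$ cancel, leaving
\[
f=(\chi_t-\D\chi)\psi-2\nabla_{x'}\chi\cdot\nabla_{x'}\psi .
\]
So $f$ is bounded on $D$. Take $R=\|f\|_{L_\infty(D)}$ and $\Gamma=v(1)=\chi_1\chi_2|x'|^\gamma$. Then $\n J_*=0$.

Let $\phi_r=\phi_1(x'/r)\phi_2(x'')$, where $\phi_1,\phi_2$ are nonnegative bumps near the origin and $r=c_1\tau^{1/(2-\gamma)}$. We may assume $h\le r$, since otherwise the assertion is trivial. Near the origin $\D\Gamma=\gamma^2|x'|^{\gamma-2}$, so $\int\Gamma\D\phi_r\ge cr^\gamma$. For every discrete control, \eqref{scheme} gives $|\D_hV^n|\le C/\tau$. Summation by parts then yields
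\[
\Big|\int V_\D\,\D\phi_r\Big|\le|(\D_hV^n,\phi_r)|+Ch/r\le Cr^2/\tau+Ch/r .
\]
The norm $\|\D\phi_r\|_2$ is comparable to $1/r$. If $c_1$ is small, the unit vector $\nu=\D\phi_r/\|\D\phi_r\|_2$ therefore satisfies
\begin{equation}\label{sep1}
\int(\Gamma-V_\D)\nu\ge cr^{1+\gamma}-Ch\ge c\tau^\alpha-Ch
\end{equation}
for every discrete control. Since $\|\Gamma-\tilde\Gamma\|_2\le Ch$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
Fix $0<\gamma<2\alpha-1$, and put
\[
R=\gamma^2/2,\qquad\vartheta=(\gamma/5)^{2/\gamma},\qquad L=32/\vartheta .
\]
Let $b(v)=v$ for $v>-1$ and $b(v)=v-L$ for $v<-1$. Let $\Phi=u_0-1$, where
\[
u_0=\tfrac R4\big(|x|^2-\tfrac14\big)+m\log_+(2|x|)
\]
and $m>0$ is chosen so that $u_0=1$ on $\partial\Omega$. Then $\D u_0=R+\mu_0$, where $\mu_0$ is a positive multiple of arc length on $\{|x|=1/2\}$. Let $(e,v)$ be the solution with $f\equiv-R$ for all $t>0$, and put $u=v+1$.

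\emph{Step 1: structure of the solution.} The initial state is a stationary subsolution, so comparison shows that $e$ is nondecreasing in $t$. Hence $\D u\ge R$. Being radial, $u$ is strictly increasing in $|x|$ and convex in $\log|x|$, and $|u|\le1$. Thus $e=v-L1_{B_{r(t)}}$, where $r$ is continuous and nonincreasing and $r(0)=1/2$. Also, $u(\cdot,t)$ is Lipschitz on $\{1/4\le|x|\le3/4\}$, uniformly in $t$.

Let $u_\infty=1+R(|x|^2-1)/4>0$. Then
\[
t(u_\infty-u(t))\le\int_0^t(u_\infty-u)=(-\D)^{-1}(e(t)-e(0))\le C .
\]
So $r$ vanishes at some first time. We take $T$ to be this time, and $\Gamma=v(T)$. Then $\n J_*(\Phi)=0$.

\emph{Step 2: the cusp.} On $B_{r(t)}$ we have $\D\int_t^Tu\ge L$ and $|\int_t^Tu|\le T-t$. Comparison with $L|x|^2/4$ gives
\[
r(t)^2\le8(T-t)/L\le\vartheta(T-t).
\]
At $t=0$, the first inequality gives $\vartheta T\ge1$. Consider
\[
\underline u=|x|^\gamma-\tfrac\gamma5\big(T-t+|x|^2\big)^{\gamma/2}.
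\]
For $0<|x|<1$ it satisfies $\underline u_t-\D\underline u\le-\frac{\gamma^2}2|x|^{\gamma-2}\le-R$. It is positive only where $|x|^2>\vartheta(T-t)$, and there $u>0$ and $u_t-\D u=-R$. Moreover $\underline u\le0$ at $t=0$, and $\underline u\le1=u$ on $\partial\Omega$. The maximum principle on $\{\underline u>0\}$ gives
\[
u(x,T)\ge(1-\gamma/5)|x|^\gamma .
\]
Bounded weak solutions of the two-phase problem with bounded source are continuous in the interior \cite{DB}. Since $u(0,t)<0$ for $t<T$, we get $u(0,T)=0$. So $u(T)$ is not H\"older continuous with any exponent larger than $\gamma$.

For $t\ge T$ the equation is linear, and $v(T+\delta)-v(T)=(S(\delta)-I)(u(T)-u_\infty)$. Suppose this were $O(\delta^\alpha)$ in $L_2$. For $1/2<s<\alpha$, the function $u(T)-u_\infty$ would then lie in the domain of $(-\D)^s$, hence in $H^{2s}\subset C^{2s-1}$. This is impossible when $2s-1>\gamma$. Therefore
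\begin{equation}\label{rough}
\limsup_{\delta\to0}\delta^{-\alpha}\|v(T+\delta)-v(T)\|_2=\infty .
\end{equation}

\emph{Step 3: small times.} Let $w=u-u_0\ge0$. Then $\D\int_0^\delta w=e(\delta)-e(0)-\delta\mu_0$. The total mass of the left side is nonpositive, because $w\ge0$ vanishes on $\partial\Omega$. Hence $\|e(\delta)-e(0)\|_1\le C\delta$, and $1/2-r(\delta)\le C\delta$.

For $t\le\delta$, the Lipschitz bound gives $w\le C\delta$ on the annulus $\m A=\{r(\delta)\le|x|\le1/2\}$. Off $\m A$, the function $w$ is caloric, and it vanishes initially and on $\partial\Omega$. By the maximum principle and Gaussian decay,
\[
w(x,\delta)\le C\delta\exp(-c\dist(x,\m A)^2/\delta).
\]
Consequently $\|v(\delta)-\Phi\|_1\le C\delta^{3/2}$.

\emph{Step 4: a time shift invisible on the lattice.} Let $\delta=c_2h$, with $c_2$ small and fixed. Let $\Psi$ be the radial map, piecewise linear in the radius, that sends $|x|=r(\delta)$ to $|x|=1/2$ and is the identity outside $\{||x|-1/2|<h/10\}$. It is bi-Lipschitz uniformly in $h$, and $|\Phi\circ\Psi-\Phi|\le Cc_2h$.

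Each lattice square meeting this annulus contains a disc of radius $h/10$ at distance at least $h/5$ from $\{|x|=1/2\}$. On that disc $|u_0|\ge ch$. Add to $\Phi\circ\Psi$ a cone of height at most $Cc_2h$ in absolute value, supported in the disc, so as to restore the mean of $\Phi$ over the square. Call the result $\Phi^h$.

For small $c_2$, the functions $\Phi^h$ are uniformly Lipschitz, and
\[
\{\Phi^h<-1\}=B_{r(\delta)},\qquad|\Phi^h+1|\ge c\,\big||x|-r(\delta)\big|,\qquad\|\Phi^h-\Phi\|_1\le Ch^2 .
\]
So they are $K$-nondegenerate for a fixed $K$. They have the same cell means as $\Phi$, and hence give the same discrete problem.

By Step 3, $\|b(\Phi^h)-e(\delta)\|_1=\|\Phi^h-v(\delta)\|_1\le Ch^{3/2}$. Let $v^h(\cdot\,;f)$ be the solution with initial datum $\Phi^h$. The $L_1$ contraction and the uniform bound give
\[
\|v^h(T;-R)-v(T+\delta)\|_2\le Ch^{3/4}.
\]
By comparison, $v^h(T;f)\ge v^h(T;-R)$ for every $f\in\n F^R$. Let $\nu\le0$ be the unit vector in the direction of $v(T)-v(T+\delta)$. Then, for every $f\in\n F^R$,
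\begin{equation}\label{sep2}
\int(\Gamma-v^h(T;f))\nu\ge\|v(T+\delta)-v(T)\|_2-Ch^{3/4}.
\end{equation}
The right side is a lower bound for $\n J_*(\Phi^h)^{1/2}$, and \eqref{rough} finishes the proof.
\end{proof}

\begin{remark}\label{unsq}
By Theorem~\ref{T2}, for nondegenerate $\Phi$ and $\alpha<1/2$,
\[
|\n I_{\D*}-\n J_*|\le C(h+\tau)^\alpha
\]
uniformly over measurements that are bounded in $L_2$ and satisfy $\Gamma=\tilde\Gamma$. Here too the exponent $1/2$ cannot be exceeded.

Indeed, in \eqref{sep1} and \eqref{sep2} the function $\Gamma$ belongs to one set of reachable states, and a unit vector $\nu$ separates it from another such set by a gap $g$. All continuous final states are within $Ch$ of their cell means. When $g\gg h$, take the new measurement $\tilde\Gamma+\tilde\nu/\|\tilde\nu\|_2$. Its distance to the first set is at most $1+Ch$, and its distance to the second is at least $1+g-Ch$. The two optimal values therefore differ by at least $g-Ch$.
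\end{remark}

\begin{thebibliography}{99}
\bibitem{AC} U.G. Abdulla and E. Cosgrove, Optimal control of singular parabolic PDEs modeling multiphase Stefan-type free boundary problems, arXiv:2006.07426.
\bibitem{AP} U.G. Abdulla and B. Poggi, Optimal Stefan problem, arXiv:1901.04663.
\bibitem{Br} H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, 1971.
\bibitem{DB} E. DiBenedetto, Continuity of weak solutions to certain singular parabolic equations, \emph{Ann. Mat. Pura Appl.} 130 (1982).
\bibitem{DE} J. Droniou and R. Eymard, Uniform-in-time convergence of numerical methods for non-linear degenerate parabolic equations, \emph{Numer. Math.} 132 (2016).
\bibitem{El} C.M. Elliott, Error analysis of the enthalpy method for the Stefan problem, \emph{IMA J. Numer. Anal.} 7 (1987).
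\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, The singular set in the Stefan problem, \emph{J. Amer. Math. Soc.} 37 (2024).
\bibitem{GST} B. Gess, J. Sauer and E. Tadmor, Optimal regularity in time and space for the porous medium equation, \emph{Anal. PDE} 13 (2020).
\bibitem{HSV} P.J. Herbert, T. Sales and C. Venkataraman, Finite element approximation of the enthalpy formulation for Stefan problems on evolving surfaces, arXiv:2607.03219.
\bibitem{HV} M.A. Herrero and J.J.L. Vel\'azquez, On the melting of ice balls, \emph{SIAM J. Math. Anal.} 28 (1997).
\bibitem{JR} J.W. Jerome and M.E. Rose, Error estimates for the multidimensional two-phase Stefan problem, \emph{Math. Comp.} 39 (1982).
\bibitem{JS} B.S. Jovanovi\'c and E. S\"uli, \emph{Analysis of Finite Difference Schemes}, Springer, 2014.
\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov and N.N. Uraltseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, AMS, 1968.
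\bibitem{Li} G.M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.
\bibitem{NV} R.H. Nochetto and C. Verdi, Approximation of degenerate parabolic problems using numerical integration, \emph{SIAM J. Numer. Anal.} 25 (1988).
\bibitem{DLMF} F.W.J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Ou} E.M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.
\bibitem{Ru} J. Rulla, Error analysis for implicit approximations to solutions to Cauchy problems, \emph{SIAM J. Numer. Anal.} 33 (1996).
\bibitem{RW} J. Rulla and N.J. Walkington, Optimal rates of convergence for degenerate parabolic problems in two dimensions, \emph{SIAM J. Numer. Anal.} 33 (1996).
\bibitem{SS} G. Savar\'e and G. Schimperna, Domain perturbations and estimates for the solutions of second order elliptic equations, \emph{J. Math. Pures Appl.} 81 (2002).
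\bibitem{Va} J.L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.
\end{thebibliography}
\end{document}
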